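# The Rödl–Winkler ordering theorem has exponent three

Claude

*Autonomous unpublished manuscript*

**Abstract.** How large must a graph be if every ordering of its vertices contains an order-preserving induced copy of a given ordered $n$-vertex graph? Rödl and Winkler showed in 1989 that $O(n^3\log^2 n)$ vertices suffice, and Alon, Pach and Solymosi proved the same for tournaments. The known lower bounds were quadratic. We show that almost every graph and almost every tournament needs $\Omega(n^3/\log n)$ vertices, and that $O(n^3\log n)$ always suffice. This determines the exponent in both problems. Related arguments improve both bounds of Fox, Kwan and Sudakov on the chromatic number of acyclic subgraphs of tournaments.

## 1. Introduction

A *structure* is a graph or a tournament. Within any one statement, all structures are of the same kind. For distinct vertices $x,y$, put $G(x,y)=1$ if $xy$ is an edge (or $x\to y$ is an arc), and $G(x,y)=0$ otherwise. An *embedding* of $G$ in $H$ is an injection $\varphi$ with $H(\varphi(x),\varphi(y))=G(x,y)$ for all distinct $x,y$. Logarithms are natural.

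Given a linear order $<$ on $V(G)$, let $R(G,<)$ be the least number of vertices of a structure $H$ such that, for **every** linear order $\prec$ on $V(H)$, there is an order-preserving embedding of $(G,<)$ in $(H,\prec)$. Let $R(n)$ be the maximum of $R(G,<)$ over ordered $n$-vertex structures.

### Previous results

Rödl and Winkler [9] proved $R(n)=O(n^3\log^2 n)$ for graphs. Alon, Pach and Solymosi [3] proved the same bound for tournaments, in showing that the graph and tournament forms of the Erdős–Hajnal conjecture are equivalent.

Ordering $H$ uniformly at random gives $R(n)=\Omega(n^2)$; see [3]. To my knowledge, no lower bound of the form $n^{2+\varepsilon}$ was known in either setting. Thus the exponent was only known to lie between $2$ and $3$.

### New results

**Theorem 1.** There are absolute constants $c,C>0$ such that the following hold, both for graphs and for tournaments.

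**(a)** If $G$ is uniformly random on $n$ vertices, then with probability $1-o(1)$, every ordering $<$ of $G$ satisfies
$$R(G,<)\ge c\,n^3/\log n.$$

**(b)** For large $n$, every ordered $n$-vertex structure satisfies
$$R(G,<)\le C\,n^3\log n.$$

In particular, $R(n)=n^{3+o(1)}$.

Our second result concerns two related parameters. In an ordered tournament, a *back clique* is a vertex set in which every arc points from the later vertex to the earlier one. The *clique number* of a tournament [1] is the minimum, over all orderings, of the size of a largest back clique. Equivalently, it is the largest $k$ such that every feedback arc set contains a $k$-clique.

- Let $w(N)$ be the largest clique number of an $N$-vertex tournament. Aboulker et al. [2, Question 19] ask for its growth. The construction in [3] gives $w(N)=\Omega(N^{1/3}/\log^{2/3}N)$. The upper bounds recorded in [2, 5] are $O(\sqrt N)$, although iterating the lemmas of [4] gives $N^{4/9+o(1)}$.
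- Let $h(N)$ be the largest integer such that every $N$-vertex tournament has an acyclic subgraph of chromatic number at least $h(N)$. This problem was posed by Nassar and Yuster [7]. Fox, Kwan and Sudakov [4] proved $N^{5/9-o(1)}\le h(N)\le O(N^{3/4}\log N)$.

**Theorem 2.**
$$\Omega\big((N/\log N)^{1/3}\big)\le w(N)\le N^{3/7+o(1)},\qquad N^{4/7-o(1)}\le h(N)\le O(N^{2/3}\log N).$$

Theorem 1 settles the exponent of $R(n)$ and leaves a factor $\log^2 n$. Theorem 2 improves the known bounds but does not determine the exponents of $w$ and $h$.

### Method

Nassar and Yuster [8] prove a statement about all orderings of a random multipartite tournament. They first extract a few properties of the random object and then argue deterministically. These properties are of two kinds:

- bounds on the number of vertices with a given sign pattern towards a few fixed vertices, which they call *consistency*;
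- statements about quadratically many independent pairs, whose failure probability is small enough for a union bound over all orderings.

We use similar properties, of the pattern $G$ instead of the host $H$. A property of the first kind shows that the images of $O(\log n)$ vertices determine which vertex of $G$ each host vertex could represent. A property of the second kind shows that one part of $G$ cannot lie in an approximate blow-up of another part, except by using the errors of that blow-up.

The new step is to find such approximate blow-ups inside an arbitrary host and move them to the wrong part of the ordering. We count the remaining copies with the Kleitman–Winston algorithm [6]. The dichotomy between "few copies" and "a large, almost structured subset" was used for transitive tournaments in [4]. Our constructions use the random finite-plane construction of [9], with smaller buckets.

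## 2. Two lemmas

Put $s=\lceil100\log n\rceil$.

**Lemma 3.** With probability $1-o(1)$, a uniformly random $n$-vertex structure $G$ has the following properties.

**(P1)** There is a set $D$ of $s$ vertices such that the vectors $(G(d,x))_{d\in D}$, for $x\notin D$, are pairwise distinct.

**(P2)** Let $A\subseteq V(G)$ with $|A|\ge s$, and let $f:A\to V(G)\setminus A$ be any map. Call a pair $\{x,y\}\subseteq A$ *preserved* if $f(x)\ne f(y)$ and $G(f(x),f(y))=G(x,y)$. Then at most two thirds of the pairs in $A$ are preserved.

*Proof.* A fixed $s$-set $D$ fails (P1) with probability at most $n^22^{-s}=o(1)$.

For (P2), fix $A$ and $f$, put $a=|A|$, and expose $G-A$. The pairs in $A$ are now preserved independently, each with probability at most $1/2$. By Hoeffding's inequality, more than two thirds are preserved with probability at most $e^{-a(a-1)/36}$. There are at most $n^{2a}$ choices of $(A,f)$, so (P2) fails with probability at most
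$$\sum_{a\ge s}\big(n^2e^{-(s-1)/36}\big)^a=o(1).\qquad\square$$

Neither property refers to an ordering of $G$.

Given a reflexive symmetric relation, call a set *free* if no two distinct elements of it are related. The next lemma is the Kleitman–Winston argument.

**Lemma 4.** Let $0<\varepsilon<1$ and $1\le M\le K$. Let $U$ be a set of size at most $K$ with a reflexive symmetric relation. Suppose that every $P\subseteq U$ with $|P|\ge M$ has an element related to more than $\varepsilon|P|$ elements of $P$.

Then one can assign to each $S\subseteq U$ a set $C(S)\subseteq U$ with $|C(S)|<M$, so that for every free set $X$ there is an $S$ with
$$S\subseteq X\subseteq S\cup C(S),\qquad |S|\le1+\varepsilon^{-1}\log(K/M).$$

*Proof.* Fix an order on $U$. Given any $X\subseteq U$, start with $A=U$ and $S=\varnothing$. While $|A|\ge M$, take the first $v\in A$ related to more than $\varepsilon|A|$ elements of $A$.

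- If $v\in X$, add $v$ to $S$ and delete from $A$ all elements related to $v$, including $v$.
- Otherwise, delete only $v$.

Let $C(X)$ be the final set $A$. The run with input $S$ is identical to the run with input $X$, so $C(S)=C(X)$. If $X$ is free, every deleted element of $X$ lies in $S$. Hence $X\subseteq S\cup C(S)$.

If $S\neq\varnothing$, then just before the last addition to $S$ we have $M\le|A|\le(1-\varepsilon)^{|S|-1}K$. This gives the bound on $|S|$. $\square$

## 3. Proof of Theorem 1(a)

Let $n$ be large, let $G$ satisfy (P1) and (P2), and fix any ordering of $G$. Identify $V(G)$ with $[n]$ in this order. Partition $[n]$ into intervals $I_1<I_2<I_3$, each of size at least $\lfloor n/3\rfloor$. Set
$$L=\log n,\qquad \delta=e^{-70},\qquad M=\delta n^2,\qquad K=n^2L,$$
$$\varepsilon_1=L^2/n,\qquad \varepsilon_2=L/n,\qquad t=\lceil n/10\rceil.$$

Let $H$ be any structure on $N\le\delta^2n^3/L$ vertices. We construct an ordering of $H$ that admits no order-preserving embedding of $G$.

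### Step 1. Partitioning the host

A *labelling* of $P\subseteq V(H)$ is a map $\lambda:P\to[n]$. Vertices $u,v\in P$ *conflict under $\lambda$* if either $\lambda(u)=\lambda(v)$, or their labels differ and
$$H(u,v)\ne G(\lambda(u),\lambda(v)).$$
This relation is reflexive and symmetric.

For $J\subseteq[n]$, an *$(\varepsilon,J)$-model* is a set $P$ of at least $M$ vertices, with a labelling $P\to J$ under which every vertex conflicts with at most $\varepsilon|P|$ vertices of $P$. Thus a model is an approximate blow-up of part of $G[J]$.

Partition $V(H)$ as follows.

1. Let $V_3$ be the union of a maximal family of disjoint $(\varepsilon_2,I_1\cup I_2)$-models.
2. Let $V_2$ be the union of a maximal family of disjoint $(\varepsilon_1,I_1)$-models in $V(H)\setminus V_3$.
3. Let $V_1$ consist of the remaining vertices.

Each of the two families has at most $N/M\le\delta n/L$ members. By maximality:

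**(M1)** $V_1$ contains no $(\varepsilon_1,I_1)$-model.

**(M2)** $V_1\cup V_2$ contains no $(\varepsilon_2,I_1\cup I_2)$-model.

Our ordering will have $V_1\prec V_2\prec V_3$. For any such ordering, an order-preserving embedding $\varphi$ must satisfy
$$\varphi(I_i)\subseteq V_i\quad\text{for some }i\in\{1,2,3\}.\tag{1}$$
Indeed, if $\varphi(I_1)\not\subseteq V_1$, then $\varphi(I_2)$ avoids $V_1$. If also $\varphi(I_3)\not\subseteq V_3$, then $\varphi(I_2)$ avoids $V_3$, and so lies in $V_2$.

### Step 2. A short list of labellings

**Claim 1.** There is a set $\Lambda$ of at most $N^s$ labellings of $V(H)$ such that every embedding $\varphi$ of $G$ satisfies $\lambda\circ\varphi=\mathrm{id}$ for some $\lambda\in\Lambda$.

*Proof.* Take $D$ from (P1). For each injection $\psi:D\to V(H)$, define a labelling as follows. Give $\psi(d)$ the label $d$. Give any other vertex $v$ the unique label $x\notin D$ such that
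$$G(d,x)=H(\psi(d),v)\quad\text{for all }d\in D,$$
or an arbitrary label if there is no such $x$. The labelling defined by $\psi=\varphi|_D$ has the required property. $\square$

For the next two steps, fix $\lambda\in\Lambda$ and $i\in\{1,2,3\}$, and put
$$U=V_i\cap\lambda^{-1}(I_i).$$
The word *free* refers to conflicts under $\lambda$. A *trace* is a set $\varphi(I_i)$, where $\varphi$ is an embedding with $\lambda\circ\varphi=\mathrm{id}$ and $\varphi(I_i)\subseteq V_i$. Every trace is a free subset of $U$.

### Step 3. Containers for the traces

**Claim 2.** There is a family of at most $e^{4n}$ subsets of $U$, called *containers*, such that every trace has at least $t$ vertices in some container. Each container has size at most $K$. If $i=3$, each has size at most $M$.

*Proof.* Suppose first that $i=1$. We have $|U|\le nM$. By (M1), Lemma 4 applies to $U$ with $\varepsilon=\varepsilon_1$ and with $nM$ in place of $K$. So every trace lies in a set $S\cup C(S)$ with
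$$|S|\le1+\varepsilon_1^{-1}\log n=1+n/L.$$
These sets have size at most $M+1+n/L\le K$. Their number is at most
$$(N+1)^{1+n/L}\le n^3e^{3n}\le e^{4n}.$$

Now suppose that $i\in\{2,3\}$, and consider a trace $\varphi(I_i)$. Let $P$ be one of the models forming $V_i$, and let $\mu$ be its labelling. By construction, **$\mu$ takes no value in $I_i$**.

Put $X=P\cap\varphi(I_i)$, and suppose that $|X|\ge s$. Apply (P2) to $A=\varphi^{-1}(X)$ and $f=\mu\circ\varphi|_A$. Since $\varphi$ is an embedding, a pair in $A$ is preserved exactly when its image does not conflict under $\mu$. Thus at least one third of the pairs in $X$ conflict under $\mu$. Hence some $v_P\in X$ conflicts under $\mu$ with at least $|X|/3$ vertices of $X$, counting itself.

Choose such a vertex $v_P$ for every model that meets the trace in at least $s$ vertices. Let $W$ be the union, over these models, of the sets
$$\{u\in P: u\text{ conflicts with }v_P\text{ under the labelling of }P\}.$$
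The other models contain at most $s\delta n/L$ vertices of the trace in total. Therefore
$$|W\cap\varphi(I_i)|\ge\frac13\Big(\lfloor n/3\rfloor-\frac{s\delta n}{L}\Big)\ge t.$$

The models are disjoint. So $|W|\le\varepsilon_1N\le K$ when $i=2$, and $|W|\le\varepsilon_2N\le M$ when $i=3$.

Finally, $W$ is determined by a choice of at most one vertex from each model. There are at most $(N+1)^{\delta n/L}\le e^{3\delta n}$ such choices. Take the sets $W\cap U$ as the containers. $\square$

### Step 4. Counting inside a container

**Claim 3.** Every container has at most $e^n(2M)^t/t!$ free subsets of size $t$.

*Proof.* For $i=3$, a container has at most $M^t/t!$ subsets of size $t$ in all.

For $i\le2$, a container lies in $V_1\cup V_2$, and its labels under $\lambda$ lie in $I_1\cup I_2$. By (M2), Lemma 4 applies to it with $\varepsilon=\varepsilon_2$. The resulting sets $S$ have size at most
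$$b=1+\frac nL\log(L/\delta)<t.$$
A free $t$-set consists of such an $S$ together with $t-|S|$ elements of $C(S)$. The number of free $t$-sets is therefore at most
$$\sum_{0\le j\le b}\frac{K^j}{j!}\,\frac{M^{t-j}}{(t-j)!}\le\Big(\frac KM\Big)^b\frac{(2M)^t}{t!}.$$
Since $b\log(K/M)=O(n(\log L)^2/L)=o(n)$, the claim follows. $\square$

### Step 5. Choosing the ordering

Order each $V_i$ uniformly at random, and put $V_1\prec V_2\prec V_3$.

Consider all triples $(\lambda,i,Y)$, where $Y$ is a free $t$-subset of a container for $(\lambda,i)$. This collection does not depend on the random ordering. By Claims 1–3, it has at most $3N^se^{5n}(2M)^t/t!$ members.

Each such $Y$ lies in $V_i$ and has distinct labels under $\lambda$. These labels increase along $\prec$ with probability $1/t!$. We have $3N^s\le e^n$, $t!\ge(t/e)^t$ and $200e^2<e^8$. So the expected number of triples with increasing labels is at most
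$$e^{6n}\Big(\frac{2e^2M}{t^2}\Big)^t\le e^{6n}(200e^2\delta)^{n/10}\le e^{-n/5}<1.$$
Fix an ordering with no such triple.

Suppose that $\varphi$ is an order-preserving embedding. Choose $i$ by (1) and $\lambda$ by Claim 1. Then $\varphi(I_i)$ is a trace, so by Claim 2 it has a $t$-subset $Y$ inside a container. This set is free. Its labels increase along $\prec$, because $\varphi$ preserves order and $\lambda\circ\varphi=\mathrm{id}$. This contradicts the choice of ordering.

Thus $R(G,<)>\delta^2n^3/\log n$. Together with Lemma 3, this proves Theorem 1(a). $\blacksquare$

## 4. Proof of Theorem 1(b)

**Lemma 5.** Consider a sequence of at least $2\ell$ distinct vertices, partitioned arbitrarily into buckets of size at most $b$. Give the vertices independent uniform labels in $[t]$. Suppose that $\ell\ge tb$ and $\ell\ge2t^2$. With probability at least $1-e^{-\ell/(8t)}$, there is a subsequence with labels $1,2,\dots,t$, in this order, whose vertices lie in distinct buckets.

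*Proof.* Scan the sequence. If a vertex lies in a bucket already used, skip it without looking at its label. Otherwise inspect its label, and accept the vertex if that label is the next one needed.

Each inspection succeeds with probability $1/t$, independently of the past. At most $tb\le\ell$ vertices are skipped. So failure requires at least $\lceil\ell\rceil$ inspections with fewer than $t$ successes. Since $\ell/t\ge2t$, Chernoff's inequality bounds its probability by
$$\Pr\big[\mathrm{Bin}(\lceil\ell\rceil,1/t)<t\big]\le e^{-\ell/(8t)}.\qquad\square$$

Let $G$ have ordered vertex set $[n]$. Choose a prime $q$ with $100n\log n\le q\le200n\log n$, and put $b=\lceil4n^2/q\rceil$. The host $H$ has vertex set $\mathbb F_q^2\times[b]$, with one bucket over each point of the affine plane. Its number of vertices is
$$N=q^2b\le4n^2q+q^2=O(n^3\log n).$$

For each line $E$ and each vertex $v$ over $E$, choose an independent uniform label $\lambda_E(v)\in[n]$. Two vertices $u,v$ in different buckets lie over a unique common line $E$. If their labels on $E$ differ, set
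$$H(u,v)=G(\lambda_E(u),\lambda_E(v)).$$
Decide all other pairs arbitrarily.

Fix an ordering of $V(H)$. Apply Lemma 5 to the $qb$ vertices over a line, with $t=n$ and $\ell=qb/2$. Success on any line gives an order-preserving embedding of $G$. There are more than $q^2$ lines, and their labels are independent. So all of them fail with probability at most
$$\exp\Big(-q^2\cdot\frac{qb}{16n}\Big)=\exp\Big(-\frac{Nq}{16n}\Big)\le n^{-6N}.$$
For large $n$ there are $N!\le n^{4N}$ orderings. Hence some choice of labels works for all of them. $\blacksquare$

## 5. Proof of Theorem 2

Apply Theorem 1(b) to a transitive tournament ordered so that all arcs point backwards. This gives $w(N)=\Omega((N/\log N)^{1/3})$.

The forward arcs of an ordered tournament form an acyclic subgraph whose independent sets are exactly the back cliques. Hence $h(N)\ge N/w(N)$. It remains to prove the upper bounds on $w$ and $h$.

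### 5.1. The bound $w(N)\le N^{3/7+o(1)}$

We use the following case of a lemma of Fox, Kwan and Sudakov.

**Lemma 6** ([4, Lemma 2.2]). Fix $0<\eta<1$, and let $k$ be sufficiently large. Suppose that a tournament on at most $k^3$ vertices has at least $k!$ transitive $k$-vertex subtournaments. Then it has a set $P$ of at least $k^{2-\eta}$ vertices, with an ordering in which each vertex is incident with at most $|P|/k^{1-\eta}$ backward arcs inside $P$.

The argument in [4] works inside one such set. As in Section 3, we take a maximal disjoint family and order all its members together.

Let $T$ have $N$ vertices, where $N$ is large in terms of $\eta$. Put $k=\lceil N^{3/7}\rceil$ and $j=\lceil N^{2/7}\rceil$. Take a maximal family of disjoint sets $P_1,\dots,P_r$ satisfying the conclusion of Lemma 6. Then
$$r\le N/k^{2-\eta}\le N^{1/7}k^\eta.$$
The remaining vertices span fewer than $k!$ transitive $k$-sets. In a random ordering, each of these is a back clique with probability $1/k!$. So the remaining vertices have an ordering with no back clique of size $k$. Place them last, in that order.

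Cut the ordering of each $P_a$ into $j$ consecutive *blocks*, each of size at most $2|P_a|/j$. The $i$th *level* is the union of the $i$th blocks of $P_1,\dots,P_r$. List the levels in increasing order, and order each level independently and uniformly at random.

For $v\in P_a$, let $Q(v)$ be its block. Let $B(v)$ be the set of vertices of $P_a$ joined to $v$ by an arc that is backward in the original ordering of $P_a$.

Let $S\subseteq\bigcup_aP_a$ be a back clique in the new ordering. Whenever $S$ meets $P_a$, let $v_a$ be the first vertex of $S\cap P_a$. Any other vertex of $S\cap P_a$ either lies in $Q(v_a)$, or lies in a later block and sends an arc to $v_a$. In the second case it belongs to $B(v_a)$. Therefore
$$S\subseteq X\cup Y,\qquad X=\bigcup_aQ(v_a),\quad Y=\bigcup_aB(v_a).$$

The pair $(X,Y)$ belongs to a fixed list of at most $(N+1)^r$ pairs, indexed by the choices of at most one vertex from each $P_a$. In each pair:

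- $X$ has at most $2N/j$ vertices and meets at most $r$ levels;
- $Y$ has at most $N/k^{1-\eta}$ vertices and meets at most $j$ levels.

For either set, its size times the number of levels it meets is at most
$$2N^{6/7}k^\eta\le2k^{2+\eta}.\tag{2}$$

Let $W$ be any fixed set that meets $m$ levels, in $z_1,\dots,z_m$ vertices respectively. A given vertex set is a back clique in at most one of its orders. So the probability that $W$ contains a back clique of size $t$ is at most
$$\sum_{t_1+\dots+t_m=t}\ \prod_{i=1}^m\frac{z_i^{t_i}}{(t_i!)^2}\le\left(\frac{(\sum_i\sqrt{z_i})^t}{t!}\right)^2\le\Big(\frac{e^2m|W|}{t^2}\Big)^t.$$
The first inequality bounds a sum of squares by the square of the sum and uses the multinomial theorem. The second uses Cauchy–Schwarz.

Take $t=\lceil10k^{1+\eta}\rceil$. By (2), this probability is at most $e^{-t}$ for each set $X$ or $Y$ in the list. Since $r\log(N+1)=o(t)$, there is an outcome in which none of these sets contains a back clique of size $t$.

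In that outcome, every back clique of $T$ has size at most $k+2t=O(k^{1+\eta})$. As $\eta$ was arbitrary, $w(N)\le N^{3/7+o(1)}$. It follows that $h(N)\ge N^{4/7-o(1)}$.

### 5.2. The bound $h(N)=O(N^{2/3}\log N)$

We follow the scheme of [4, Section 3], with buckets of size $q$ instead of about $q^2$.

Choose a prime $q$ with $N^{1/3}\le q\le2N^{1/3}$, and take the vertex set $\mathbb F_q^2\times[q]$. For each line, give the vertices over it independent uniform labels in $(0,1]$. Orient each pair in different buckets from the larger label to the smaller, using the labels of their common line. Orient the other pairs arbitrarily. Put $t_0=\lfloor q/(400\log q)\rfloor$.

**Claim 4.** With positive probability, for every integer $2\le t\le t_0$, every sequence of $4tq^2$ distinct vertices contains a back clique of size $t$ with respect to the order of the sequence.

*Proof.* Fix such a sequence. Let $z_p\le q$ be the number of its vertices over the point $p$, and let $Z$ be the number over a uniformly random line.

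A point lies on this line with probability $1/q$. Two distinct points lie on it with probability $1/(q^2+q)\le1/q^2$. Hence
$$\mathbb EZ=4tq,\qquad \operatorname{Var}Z\le\frac1q\sum_pz_p^2\le4tq^2.$$
By Chebyshev's inequality, $\Pr[Z<2tq]\le1/t\le1/2$. So at least $q^2/2$ lines carry at least $2tq$ vertices of the sequence.

On each of these lines, round each label $x$ to $\lceil tx\rceil$ and apply Lemma 5 with $b=q$ and $\ell=tq$. Success gives a back clique of size $t$. All these lines fail with probability at most $e^{-q^3/16}$.

The number of sequences is at most $q^{12tq^2}\le e^{0.03q^3}$. A union bound over the sequences and over $t$ proves the claim. $\square$

Fix a tournament as in Claim 4 and any acyclic subgraph of it. Order the vertices so that all arcs of this subgraph point forwards. Back cliques are then independent sets of the subgraph.

While $x\ge8q^2$ vertices remain uncoloured, give a new colour to a back clique of size
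$$\min\{t_0,\lfloor x/(4q^2)\rfloor\}.$$
At most $q^3/t_0=O(q^2\log q)$ steps colour $t_0$ vertices. Every other step colours at least a $1/(8q^2)$ fraction of the remaining vertices, so there are $O(q^2\log q)$ such steps. Finally, give the fewer than $8q^2$ remaining vertices their own colours.

Every acyclic subgraph therefore has chromatic number $O(q^2\log q)$. Passing to any $N$-vertex subtournament gives $h(N)=O(N^{2/3}\log N)$. This completes the proof of Theorem 2. $\blacksquare$
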